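# A short proof of Shelah's theorem on the height of automorphism towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that if $\kappa$ is a singular strong limit cardinal of uncountable cofinality, then some centerless group of cardinality $\kappa$ has an automorphism tower of height at least $2^\kappa$. We give a short proof, using free groups acting on vector spaces and no pcf theory. It also shows that every infinite ordinal up to and including $2^\kappa$ is the exact height of such a tower.

## 1. Introduction

A centerless group $G$ embeds in $\operatorname{Aut}(G)$, which is again centerless. Iterating, with unions at limit stages, gives the *automorphism tower* of $G$. Its *height* $\tau(G)$ is the first stage at which it stops growing. For an infinite cardinal $\kappa$, let $\tau_\kappa$ be the least ordinal greater than $\tau(G)$ for all centerless $G$ with $|G|\le\kappa$.

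Thomas [T1, T2], with a refinement noticed also by Felgner, proved that $\kappa^+\le\tau_\kappa<(2^\kappa)^+$. Just, Shelah and Thomas [JST] showed that $\tau_\kappa>2^\kappa$ is consistent for uncountable $\kappa$. Shelah [Sh, Theorem 0.1] proved in ZFC that $\tau_\kappa>2^\kappa$ whenever $\kappa$ is a singular strong limit cardinal of uncountable cofinality. To my knowledge, his is the only previous proof of this theorem. Recently Halevi and Kaplan [HK] obtained height exactly $\kappa^+$ for every infinite $\kappa$, by a method which, as they show, cannot go beyond $\kappa^+$.

These lower bounds all come from normalizer towers. For $H\le K$, put $N^0_K(H)=H$ and $N^{\beta+1}_K(H)=N_K(N^\beta_K(H))$, with unions at limits. The *height* of this tower is the least $\beta$ with $N_K^{\beta+1}(H)=N_K^\beta(H)$. We say that the tower *reaches $K$ in exactly $\alpha$ steps* if $\alpha$ is least with $N^\alpha_K(H)=K$. In that case its height is $\alpha$. A *$\kappa$-automorphism group* is a group isomorphic to the automorphism group of a structure whose universe and language have size at most $\kappa$.

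**Theorem 1.** *Let $\kappa$ be a singular strong limit cardinal of uncountable cofinality, and let $\omega\le\alpha\le 2^\kappa$.*

1. *There are a $\kappa$-automorphism group $K$ and a subgroup $H$ with $|H|\le\kappa$ whose normalizer tower reaches $K$ in exactly $\alpha$ steps.*
2. *There is a centerless group $G$ of cardinality $\kappa$ with $\tau(G)=\alpha$.*

*In particular, $\tau_\kappa>2^\kappa$.*

The case $\alpha=2^\kappa$ gives Shelah's theorem, including its sharper form $\tau^{\mathrm{nlf}}_\kappa>2^\kappa$ [Sh, Conclusion 3.12], in which the normalizer tower must exhaust the group.

### What is new

The main contribution is the proof. Shelah's argument has three substantial parts:

- a special linearly ordered family of functions, supplied by pcf theory;
- a normal form and a normalizer computation for groups defined from partial orders by generators and relations;
- an analysis of limits through quantifier-free types and "existential limits". This is needed because the maps between the partial orders do not preserve order, and so need not induce homomorphisms of those groups.

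Two changes remove all three parts. First, in the relation "$f$ is eventually below $g$", we record the point from which the inequality is to hold. Both the relation and its negation are then correctly decided by all long initial segments, with no linearity assumption. Second, we use free groups, and let the relation enter only through their actions. Every map of generators then induces a homomorphism, and the inverse limit is computed by looking at word length.

As by-products, we get exact heights, and we remove the linearity hypotheses from Shelah's general criterion (Section 5).

Several ideas are retained from [Sh]: ranks of ordinal-valued functions, inverse limits of uncountable cofinality, and the use of a semidirect product to make a large subgroup the normalizer of a small one. Working modulo a small subgroup of bounded elements appears in [JST] and [Sh]. Lemma 2 is a standard rank estimate of Galvin–Hajnal type [GH]. The action in Section 3 is akin to Hartley's module [Ha], which is used in [HK].

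### Quoted results

We use two results without proof.

**Fact A** (Erdős–Rado [ER]). *Let $\theta$ be an infinite cardinal. If the two-element subsets of $(2^\theta)^+$ are colored with $\theta$ colors, then there is an infinite set whose two-element subsets all have the same color.*

**Fact B** ([JST, Lemma 1.8], essentially from [T1]). *Let $\kappa$ be infinite, let $K$ be a $\kappa$-automorphism group, and let $H\le K$ with $|H|\le\kappa$. If the normalizer tower of $H$ in $K$ has height $\alpha$, then there is a centerless group $G$ of cardinality $\kappa$ with $\tau(G)=\alpha$.*

Fact B is stated in [JST] for graphs. For the passage from structures to graphs, see [T3, Theorem 4.1.9] or [KS, Section 3]. It is the standard translation between the two kinds of tower, and is likewise quoted without proof in [Sh] and [HK]. It shows that part 1 of Theorem 1 implies part 2.

## 2. A well-founded relation and its approximations

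For a well-founded relation $\prec$ on a set $X$, not necessarily transitive, write
$$\operatorname{rk}(y)=\sup\{\operatorname{rk}(x)+1:x\prec y\},\qquad \operatorname{rk}(X)=\sup\{\operatorname{rk}(x)+1:x\in X\}.$$
Every ordinal below $\operatorname{rk}(X)$ is the rank of some element.

Fix $\kappa$ and $\alpha$ as in Theorem 1, and let $\theta=\operatorname{cf}(\kappa)$. Then
$$\kappa^{<\theta}=\kappa,\qquad 2^\theta<\kappa,\qquad \kappa^\theta=2^\kappa .$$
The first equality holds because $\kappa$ is a strong limit and sequences in $\kappa$ of length less than $\theta$ are bounded. The last holds because a subset of $\kappa$ is determined by $\theta$ of its bounded initial segments, and $\kappa$ has only $\kappa$ bounded subsets.

"For all large $i$" will mean for all $i$ in some nonempty final segment of $\theta$. For $f,g:\theta\to\kappa+1$, write $f<^*g$ if $f(\xi)<g(\xi)$ for all large $\xi$. This relation is well-founded: since $\operatorname{cf}(\theta)>\omega$, an infinite descending sequence would descend at a single coordinate. Let $\|f\|$ be the rank of $f$ under $<^*$.

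**Lemma 2.** *There is $h:\theta\to\kappa+1$ with $\|h\|=\alpha$.*

*Proof.* Fix an injection $c:{}^{<\theta}\kappa\to\kappa$. As $u$ ranges over ${}^\theta\kappa$, the functions $\xi\mapsto c(u|\xi)$ form a family $E\subseteq{}^\theta\kappa$ of size $2^\kappa$. Any two members of $E$ differ at all large $\xi$.

We claim that at most $2^\theta$ members of $E$ have any given rank. Suppose that $f_\mu$, for $\mu<(2^\theta)^+$, are distinct members of equal rank. For $\mu<\nu$ we have $f_\mu\not<^*f_\nu$. As these functions are eventually different, there is $\xi<\theta$ with $f_\mu(\xi)>f_\nu(\xi)$. Color $\{\mu,\nu\}$ with such a $\xi$. Fact A then gives an infinite descending sequence of ordinals, a contradiction.

Since $2^\theta<2^\kappa$, the members of $E$ have $2^\kappa$ different ranks. They all lie below the constant function with value $\kappa$, whose rank is therefore at least $2^\kappa$. Hence $\alpha$ is the rank of some function. ∎

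Fix such an $h$. For each $i\le\theta$, let
$$X_i=\{(j,f):\ j<\theta,\ \ f:i\to\kappa+1,\ \ f(\xi)<h(\xi)\text{ whenever }j\le\xi<i\}.$$
Define a relation on $X_i$ by
$$(j,f)\prec(k,g)\iff j<i\ \text{ and }\ f(\xi)<g(\xi)\text{ whenever }j\le\xi<i .$$
The condition $j<i$ makes it irreflexive. For $i\le i'\le\theta$, there is a restriction map $X_{i'}\to X_i$ given by $(j,f)|i=(j,f|i)$. Clearly $|X_i|\le\kappa$ for $i<\theta$, and $X_\theta=\varprojlim_{i<\theta}X_i$ as a set.

**Lemma 3.**

(a) *The relation $\prec$ on $X_\theta$ is well-founded, and $\operatorname{rk}(X_\theta)=\alpha$.*

(b) *Let $Y\subseteq X_\theta$ be finite. For all large $i$, the map $x\mapsto x|i$ is an isomorphism of $(Y,\prec)$ onto its image in $(X_i,\prec)$.*

*Proof.* (a) If $(j,f)\prec(k,g)$ in $X_\theta$, then $f<^*g$. So $\prec$ is well-founded. Conversely, if $(k,g)\in X_\theta$ and $f<^*g$, then for all large $j$ we have $(j,f)\in X_\theta$ and $(j,f)\prec(k,g)$. By induction, $\operatorname{rk}(k,g)=\|g\|$. The functions $g$ that occur in $X_\theta$ are exactly those with $g<^*h$. Thus $\operatorname{rk}(X_\theta)=\|h\|=\alpha$.

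(b) It suffices to consider one pair $x=(j,f)$, $y=(k,g)$. If $x\ne y$, then $x|i\ne y|i$ for all large $i$. If $x\prec y$, then $x|i\prec y|i$ for all $i>j$. If $x\not\prec y$, then $f(\xi)\ge g(\xi)$ for some $\xi\ge j$, and so $x|i\not\prec y|i$ for all $i>\xi$. ∎

## 3. From a relation to a normalizer tower

Let $X$ be any set with an irreflexive relation $\prec$. Let $V(X)$ be the vector space over $\mathbb F_2$ with basis $X\sqcup\{e\}$. Let $F(X)$ be the free group on the letters $s_x,t_x$ for $x\in X$. Make the letters act linearly on $V(X)$ by the following rules, where $y\in X$:
$$s_xe=e,\qquad s_xy=\begin{cases}y+x&\text{if }x\prec y,\\ y&\text{otherwise,}\end{cases}\qquad\qquad t_xe=e+x,\qquad t_xy=y.$$
Both $s_x$ and $t_x$ fix $x$, so both act as their own inverses. The rules therefore define an action of $F(X)$.

**Lemma 4.** *Suppose that $\prec$ is well-founded, and let $L$ be the stabilizer of $e$ in $F=F(X)$. Then the normalizer tower of $L$ reaches $F$ in exactly $\operatorname{rk}(X)$ steps.*

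*Proof.* Let $A$ be the span of $X$. It is $F$-invariant, and $we-e\in A$ for all $w\in F$. For an $F$-invariant subspace $U\subseteq A$, consider the action on $V(X)/U$ and put
$$L_U=\{w\in F: w\text{ fixes }e+U\},\qquad U'=\{a\in A: F\text{ fixes }a+U\}.$$
Then $U'$ is an invariant subspace containing $U$. Since each $t_x$ fixes $A$ pointwise, an element $a\in A$ lies in $U'$ if and only if every $s_x$ fixes $a+U$. We claim that
$$N_F(L_U)=L_{U'}.\tag{1}$$

Let $w\in F$ and write $we=e+a$. Then $wL_Uw^{-1}$ is the stabilizer of $e+a+U$. If $a\in U'$, this equals the stabilizer of $e+U$, so $w$ normalizes $L_U$. Conversely, suppose that the two stabilizers are equal. Every $s_x$ fixes $e+U$, hence also $e+a+U$, hence also $a+U$. So $a\in U'$. This proves (1).

Put $U_0=0$ and $U_{\beta+1}=U_\beta'$, with unions at limits. By (1) and induction, $N^\beta_F(L)=L_{U_\beta}$ for all $\beta$.

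For $y\in X$, the formula for $s_xy$ shows that $y\in U_{\beta+1}$ if and only if every $x\prec y$ lies in $U_\beta$. By induction on $\beta$, we get $y\in U_\beta$ if and only if $\operatorname{rk}(y)<\beta$. Since $t_ye=e+y$, it follows that
$$t_y\in N_F^\beta(L)\iff \operatorname{rk}(y)<\beta .$$
The remaining generators $s_y$ already lie in $L$. Hence $N_F^\beta(L)=F$ if and only if $\beta\ge\operatorname{rk}(X)$. ∎

## 4. Passing to the limit

For $i\le\theta$, write $F_i=F(X_i)$ and $V_i=V(X_i)$. For $i\le i'\le\theta$, restricting the subscripts of letters defines a homomorphism $F_{i'}\to F_i$, written $w\mapsto w|i$. No maps between the spaces $V_i$ will be needed.

**Lemma 5.**

(a) *The natural map $F_\theta\to\varprojlim_{i<\theta}F_i$ is an isomorphism.*

(b) *An element $w\in F_\theta$ fixes $e\in V_\theta$ if and only if $w|i$ fixes $e\in V_i$ for all large $i$.*

*Proof.* (a) By Lemma 3(b), a nonempty reduced word remains reduced when restricted to any large $i$. This gives injectivity.

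Let $(w_i)_{i<\theta}$ belong to the inverse limit. Restriction cannot increase reduced length, so the lengths of the $w_i$ are nondecreasing in $i$. As $\operatorname{cf}(\theta)>\omega$, they have a constant value $n$ from some $i_0$ on.

For $i_0\le i\le i'<\theta$, no cancellation can then occur when the reduced word $w_{i'}$ is restricted to $i$. So for $1\le m\le n$, the $m$-th letter of $w_{i'}$ restricts to the $m$-th letter of $w_i$. For fixed $m$, these letters have the same type ($s$ or $t$) and the same exponent, and their subscripts are the restrictions of a single element of $X_\theta$. We obtain a word $w\in F_\theta$ with $w|i=w_i$ for all $i\ge i_0$, and hence for all $i<\theta$.

(b) Let $Y$ be the finite set of subscripts occurring in $w$. The span of $Y\cup\{e\}$ is invariant under $s_y$ and $t_y$ for $y\in Y$, and their action on it depends only on $(Y,\prec)$. By Lemma 3(b), for all large $i$ the computation of $(w|i)e$ is the computation of $we$ with the basis vectors renamed. ∎

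**Proof of Theorem 1.** For $i\le\theta$, let
$$P_i=\prod_{j<i}V_j,\qquad K_i=P_i\rtimes F_i,$$
where $w\in F_i$ acts on the $j$-th coordinate as $w|j$. Write $P=P_\theta$, $F=F_\theta$ and $K=K_\theta$.

*The group $K$ is a $\kappa$-automorphism group.* The maps $(p,w)\mapsto(p|i,w|i)$ are homomorphisms $K_{i'}\to K_i$, and Lemma 5(a) gives $K\cong\varprojlim_{i<\theta}K_i$. Also $|K_i|\le\kappa^{<\theta}=\kappa$ for $i<\theta$.

Form a structure on the disjoint union of the $K_i$ for $i<\theta$. Give it a predicate for each $K_i$, a binary relation for the graph of each restriction map, and a binary relation for the graph of each right multiplication on each $K_i$. Its universe and language have size at most $\kappa$. A permutation of $K_i$ commutes with all right multiplications exactly when it is left multiplication by some $k_i\in K_i$. These left multiplications respect the restriction maps exactly when $(k_i)_{i<\theta}$ belongs to the inverse limit. So the automorphism group of the structure is isomorphic to $K$.

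*The subgroup $H$.* Let $B\le P$ consist of the sequences that are zero at all large coordinates. It is $F$-invariant, and $|B|\le\kappa^{<\theta}=\kappa$. Let $\bar e\in P$ be the sequence with $e$ in every coordinate, and put
$$H=B\cup(\bar e+B).$$
This is a subgroup of $P$ of size at most $\kappa$.

*The tower.* The group $P$ is abelian, so it normalizes $H$. An element $w\in F$ normalizes $H$ if and only if $w\bar e-\bar e\in B$, that is, if and only if $(w|i)e=e$ for all large $i$. By Lemma 5(b), this says that $w$ lies in the stabilizer $L$ of $e\in V_\theta$. Therefore
$$N_K(H)=P\rtimes L.$$
Normalizers of subgroups containing $P$ can be computed in $K/P\cong F$. So, by induction on $\beta$,
$$N_K^{1+\beta}(H)=P\rtimes N_F^\beta(L).$$
By Lemmas 3(a) and 4, the tower reaches $K$ in exactly $1+\alpha=\alpha$ steps. This proves part 1, and Fact B gives part 2. ∎

## 5. The general criterion

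Shelah deduces his theorem from a criterion about trees whose branches satisfy certain linearity conditions [Sh, Theorems 3.7 and 3.8]. Our argument shows that those conditions can be dropped. This section is not needed for Theorem 1.

**Theorem 6.** *Let $\kappa$ be a cardinal and let $\theta\le\kappa$ be an ordinal of uncountable cofinality. Let $T$ be a set of at most $\kappa$ sequences of ordinals, each of length less than $\theta$, closed under initial segments. Let $[T]$ be the set of sequences of length $\theta$ all of whose proper initial segments lie in $T$. Then parts 1 and 2 of Theorem 1 hold for every infinite $\alpha\le\operatorname{rk}([T],<^*)$.*

*Proof.* We make two changes.

First, in the definition of $X_i$, let $f$ range over the sequences of length $i$ in $T\cup[T]$, and compute $\|\cdot\|$ within $[T]$. If $\alpha<\operatorname{rk}([T],<^*)$, take $h\in[T]$ of rank $\alpha$. If $\alpha=\operatorname{rk}([T],<^*)$, omit the condition involving $h$. We still have $|X_i|\le\kappa$ for $i<\theta$ and $X_\theta=\varprojlim X_i$, and Lemmas 3 and 5 hold with the same proofs.

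Second, since $\kappa^{<\theta}$ may now exceed $\kappa$, we shrink the spaces $P_i$. For $i<\theta$, let $P_i$ be the span of the $F_i$-orbit of $\bar e|i$ in $\prod_{j<i}V_j$. Then $|P_i|\le\kappa$, and restriction maps $P_{i'}$ into $P_i$. Put
$$P=\Big\{p\in\prod_{j<\theta}V_j:\ p|i\in P_i\text{ for all }i<\theta\Big\}.$$
This space is $F$-invariant, contains $\bar e$, and is the inverse limit of the $P_i$. Its subspace $B$ of eventually zero sequences has size at most $\sum_{i<\theta}|P_i|\le\kappa$. The rest of the proof of Theorem 1 is unchanged. ∎

## References

[ER] P. Erdős and R. Rado, *A partition calculus in set theory*, Bull. Amer. Math. Soc. 62 (1956), 427–489.

[GH] F. Galvin and A. Hajnal, *Inequalities for cardinal powers*, Ann. of Math. 101 (1975), 491–498.

[HK] Y. Halevi and I. Kaplan, *An automorphism tower of length $\kappa^+$*, arXiv:2609.12010 (2026).

[Ha] B. Hartley, *Uncountable Artinian modules and uncountable soluble groups satisfying Min-n*, Proc. London Math. Soc. (3) 35 (1977), 55–75.

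[JST] W. Just, S. Shelah and S. Thomas, *The automorphism tower problem revisited*, Adv. Math. 148 (1999), 243–265.

[KS] I. Kaplan and S. Shelah, *Automorphism towers and automorphism groups of fields without Choice*, arXiv:1004.1810 (2010).

[Sh] S. Shelah, *The height of the automorphism tower of a group*, arXiv:math/0405116 (2004).

[T1] S. Thomas, *The automorphism tower problem*, Proc. Amer. Math. Soc. 95 (1985), 166–168.

[T2] S. Thomas, *The automorphism tower problem II*, Israel J. Math. 103 (1998), 93–109.

[T3] S. Thomas, *The Automorphism Tower Problem*, book manuscript, https://sites.math.rutgers.edu/~sthomas/tower.pdf.
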